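\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{fol}[defi]{Corollary}
\newtheorem{prob}[defi]{Problem}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Spherical Caps Are the Optimal Regions for Scalar, Vector, and Tensor Slepian Functions with a Large Shannon Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\bigskip\noindent\textbf{Abstract}

\medskip\noindent
Which region of a given area can hold the largest fraction of the energy of a bandlimited function on the sphere? We prove that it is the spherical cap, and only the cap, whenever the Shannon number exceeds an absolute constant. The result holds among all measurable regions, including those that cover almost the whole sphere, and for fields of every tensor rank. For functions of a single nonzero spin weight, we show that caps minimize the energy outside the region up to a factor that tends to one. The proof decomposes the sphere into balanced arcs of circles and maps each arc to a zonal problem by a measure-preserving rational function.

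\section{Introduction}

The concentration problem of Slepian and Pollak \cite{SP} asks for the bandlimited functions that have the largest fraction of their energy in a prescribed region. Its spherical version \cite{ASS,SDW} is a standard tool in the geosciences. Michel, Plattner, and Seibert \cite{MPS} reduced the problem for vector and tensor fields to spin-weighted spherical harmonics. They also extended the commuting operator of Gr\"unbaum, Longhi, and Perlstadt \cite{GLP} to all spin weights, so the problem for a spherical cap is solved by tridiagonal matrices. For a general region, the area determines the sum of the eigenvalues. A sharp uncertainty principle has to say how large a single eigenvalue can be for that area.

On the real line, Donoho and Stark \cite{DS} conjectured in 1989 that intervals are the optimal sets. Abreu and Speckbacher \cite{AS} recently proved this, along with analogues for de Branges spaces and classical orthogonal polynomials. These results concern functions of one variable. On the sphere, caps are known to be optimal if the bandlimit equals the modulus of the spin weight. The functions are then weighted holomorphic polynomials, and the result follows from the theorem of Lieb and Solovej \cite{LS}; see \cite{Frank,KNOT}, and \cite{NT} for the planar prototype. For spherical harmonics with a general bandlimit, there are bounds from the large sieve \cite{SH} and of Logvinenko--Sereda type \cite{DV,MO}. They do not identify the optimal region or the optimal constant.

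We determine both when the Shannon number is larger than an absolute constant $S_0$ (Theorem~\ref{main} and Corollary~\ref{tensor}). In particular, for each fixed area, caps are the unique optimal regions for all but finitely many bandlimits. We do not compute $S_0$, and we do not settle the case of smaller Shannon numbers.

The proof draws on two classical ideas. The first is localization to weighted one-dimensional ``needles'', as in Kannan, Lov\'asz, and Simonovits \cite{KLS}. Our needles are arcs of circles through a maximum point of the energy density. A fixed point argument chooses them so that a sublevel set has the same length on both sides of that point. The second is Boole's observation \cite{Boole} that certain rational maps preserve Lebesgue measure. The balance condition provides such a map that also preserves the bandlimit.

\section{Preliminaries}

\subsection{Notation and the Shape Problem}

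Let $\Omega\subset\mathbb R^3$ be the unit sphere with surface measure $\omega$. We use the longitude $\varphi$ and the coordinate $v=(1-\xi_3)/2$, which is uniformly distributed on $[0,1]$. For $0<s<1$, the polar cap $R_s:=\{v\le s\}$ has area $4\pi s$.

For integers $|N|\le L$ and a measurable region $R\subset\Omega$, the largest Slepian eigenvalue is
\[
\lambda^N_L(R):=\max_{F\neq0}\frac{\int_R|F|^2\dd\omega}{\int_\Omega|F|^2\dd\omega}.
\]
Here $F$ runs through the span of the spin-weighted spherical harmonics ${}_NY_{n,j}$ with $|N|\le n\le L$ and $|j|\le n$, as in \cite{MPS}. The case $N=0$ is the scalar case. The Shannon number of a region of area $4\pi s$ is $S:=(L+1)^2s$.

\begin{prob}
Maximize $\lambda_L^N(R)$ over all measurable regions of area $4\pi s$.
\end{prob}

\begin{defi}
An energy density of bandlimit $L$ is a function $\rho\ge0$ on $\Omega$, not identically zero, that is the restriction of a polynomial of degree at most $2L$.
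\end{defi}

By the Clebsch--Gordan expansion, ${}_NY_{n,j}\,\overline{{}_NY_{n',j'}}$ is a combination of scalar harmonics of degree at most $n+n'$. Hence $|F|^2$ is an energy density for every spin weight. We put
\[
\kappa:=\min_{p\ne0}\frac{\int_s^1p^2\dd v}{\int_0^1p^2\dd v},\qquad
\tau:=\frac{\kappa}{1-s},\qquad B:=L\sqrt s,
\]
where $p$ runs through the real polynomials of degree at most $L$. Let $\psi$ be a minimizer. By Lemma~\ref{radau}, it is unique after the normalization $\psi(0)=1$.

\begin{theorem}\label{main}
There is an absolute constant $S_0$ with the following property. Let $0<s<1$ and $(L+1)^2s\ge S_0$. Then, for every measurable $R\subset\Omega$ of area $4\pi s$ and every energy density $\rho$ of bandlimit $L$,
\begin{equation}\label{mainineq}
\int_{\Omega\setminus R}\rho\dd\omega\ \ge\ \kappa\int_\Omega\rho\dd\omega .
\end{equation}
Equality holds if and only if, after a rotation, $R=R_s$ up to a null set and $\rho$ is a multiple of $\psi(v)^2$.
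\end{theorem}

From now on, $B$ is assumed to exceed a sufficiently large absolute constant. This is legitimate since $B\ge\sqrt S/2$ for $L\ge1$. Note that $L\ge B$ and $s=B^2L^{-2}$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Inequalities for Polynomials}

We use Markov's inequality in the form $\max|H'|\le2n^2\max|H|$, for a polynomial $H$ of degree $n$ on an interval of length at least $1$. We also need the following facts.

\begin{lemma}\label{classical}
Let $\rho$ be a trigonometric polynomial of degree at most $2L$ with $0\le\rho\le1$.
\begin{enumerate}
\item[(a)] $\rho=|F|^2$ for a complex trigonometric polynomial $F$ of degree at most $L$.
\item[(b)] $|\rho'|\le L$.
\item[(c)] If $\rho(\alpha_1)\ge1/2$ and $Lr\ge1$, then $\{\alpha:|\alpha-\alpha_1|\le r,\ \rho(\alpha)\le\tau\}$ has length at most $Cr\tau^{c/(Lr)}$.
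\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Fej\'er--Riesz theorem, and (b) is Bernstein's inequality for $\rho-1/2$; see \cite{BE}. For (c), recall Cartan's estimate \cite[Lecture 11]{Levin}. Let $f$ be holomorphic with $|f|\le e^M$ on $|z|\le2er$, let $|f(0)|=1$, and let $0<\varepsilon<1$. Then $\log|f|\ge-M\log(C/\varepsilon)$ on $|z|\le r$, outside discs whose radii sum to at most $\varepsilon r$. Since $|F(\alpha)|\le e^{L|\operatorname{Im}\alpha|}$, this applies to $F(\alpha_1+z)/F(\alpha_1)$ with $M=7Lr$.
\end{proof}

\subsection{The Zonal Problem}

\begin{lemma}\label{tausmall}
We have $\tau\le(1-s)^{L/3}e^{-B/6}$. In particular, $\kappa<\tau<1/4$.
\end{lemma}

\begin{proof}
Let $k=\lfloor L/2\rfloor\ge L/3$ and write $v-s=(1-s)\sin^2\vartheta$. Then $q=(2k+1)^{-1}\sum_{|j|\le k}e^{2ij\vartheta}$ is a polynomial of degree $k$ in $v$. On $[s,1]$, we have $|q|\le\min\{1,1/(L|\sin\vartheta|)\}$, so $\int_s^1q^4\le2(1-s)L^{-2}$.

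For $v\le s/2$, we have $\vartheta=iu$ with $u>0$ and $\sinh^2u\ge s/(2-2s)$. Thus $e^{2u}\ge(1-s)^{-1}$ and $e^{2u}\ge1+\sqrt s\ge e^{\sqrt s/2}$. The terms with $j\ge k/2$ give $q\ge e^{ku}/4$. The choice $p=q^2$ now yields $\tau\le1024B^{-2}(1-s)^ke^{-k\sqrt s/2}$.
\end{proof}

For $y<s$ and a polynomial $H$, define
\[
b_y(H):=\int_s^1H\dd v-\kappa\int_y^1H\dd v=\int_y^1\chi H\dd v,\qquad\chi:=1_{[s,1]}-\kappa .
\]
The function $\chi$ changes sign at $s$. Therefore, on $[y,1]$,
\begin{equation}\label{sign}
(v-s)\chi\ge0,\qquad(v-y)\chi\ge\gamma(1-v)\chi,\qquad\text{where }\gamma:=\frac{s-y}{1-s},
\end{equation}
and both inequalities are strict for $v\ne s$.

\begin{lemma}\label{radau}
For $0\le y<s$, there are nodes $s<z_1<\dots<z_L<1$, weights $\nu_j>0$, and a number $\mu(y)$ such that
\begin{equation}\label{quad}
b_y(H)=\mu(y)H(y)+\sum_{j=1}^L\nu_jH(z_j)\qquad\text{whenever }\deg H\le2L .
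\end{equation}
We have $\mu(0)=0$, and the nodes for $y=0$ are the zeros of $\psi$. Moreover,
\begin{equation}\label{mu}
\mu(y)\ge\kappa y\,e^{cBy/s}.
\end{equation}
\end{lemma}

\begin{proof}
For $\deg q\le L$, the definition of $\kappa$ gives $b_y(q^2)\ge\kappa\int_0^yq^2\ge0$. Let $\mathcal M(G):=b_y((v-y)G)$. By \eqref{sign}, $\mathcal M(q^2)>(s-y)b_y(q^2)\ge0$ for $q\ne0$. Hence $\mathcal M$ has a Gauss quadrature formula with $L$ distinct real nodes $z_j$ and positive weights, exact up to degree $2L-1$.

If $q$ is a Lagrange basis polynomial for these nodes, then \eqref{sign} gives
\[
\mathcal M((v-s)q^2)>0,\qquad\mathcal M((1-v)q^2)>\gamma\, b_y((1-v)^2q^2)\ge0 .
\]
Thus $s<z_j<1$. Writing $H=H(y)+(v-y)G$, we obtain \eqref{quad}.

Let $p(v)=\prod_j(z_j-v)/(z_j-y)$. Then $\mu(y)=b_y(p^2)\ge\kappa\int_0^yp^2\ge0$. For $y=0$, the identity $b_0(\psi^2)=0$ forces $\psi$ to be a multiple of $p$, and so $\mu(0)=0$.

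Put $Z=\sum_j1/z_j$. On $[0,y]$, we have $p^2\ge\prod_j(1+(y-v)/z_j)^2\ge e^{(y-v)Z}$. Hence $\mu(y)\ge\kappa ye^{yZ/2}$, and it suffices to show $Z\ge cB/s$. For $s\ge1/2$, this follows from $Z\ge L$.

For $s<1/2$, we may assume $\mu(y)\le\kappa se^{B/12}$, since otherwise \eqref{mu} is clear. Then
\[
(1-\kappa)\int_s^1p^2=\mu(y)+\kappa\int_y^sp^2\le2\kappa se^{B/12}.
\]
By Lemma~\ref{tausmall}, the mean of $p^2$ over $[s,2s]$ is at most $4e^{-B/12}$. On the other hand, $|p|\ge\prod_j|1-v/z_j|$, and the mean of $\log|1-v/z_j|$ over $[s,2s]$ is at least $-Cs/z_j$. Jensen's inequality gives $sZ\ge cB$.
\end{proof}

\section{Reduction to Arcs of Circles}

\subsection{A Balanced Decomposition}

We will apply the next lemma in the stereographic plane. Put $u_\theta=(\cos\theta,\sin\theta)$ and $u_\theta^\perp=(-\sin\theta,\cos\theta)$.

\begin{lemma}\label{decomp}
Let $K\subset\mathbb R^2$ be a bounded open set whose boundary meets every line in a finite set, and let $k(z)=1_K(z)/(1+|z|^2)$. There are measurable functions $q$ and $x_-\le x_0\le x_+$ of $\theta\in[0,\pi)$ such that, with $z(\theta,x):=xu_\theta+q(\theta)u_\theta^\perp$,
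\begin{equation}\label{balance}
\int_{-\infty}^{x_-}k(z(\theta,x))\dd x=\int_{x_+}^\infty k(z(\theta,x))\dd x
\end{equation}
for all $\theta$, and such that every integrable $f$ satisfies
\begin{equation}\label{cover}
\int_{\mathbb R^2}f\dd z=\int_0^\pi\int_{\mathbb R\setminus[x_-,x_+]}f(z(\theta,x))\,|x-x_0|\dd x\dd\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be a $\mathrm C^1$ function that is antiperiodic, that is, $p(\theta+\pi)=-p(\theta)$. Put $q=p'$ and
\[
f_z(\theta)=z\cdot u_\theta-p(\theta),\qquad
D(\theta,\sigma)=\frac{p(\theta)+p'(\theta)\sin\sigma-p(\theta+\sigma)}{1-\cos\sigma}\quad(0<|\sigma|\le\pi).
\]
Then $f_z'(\theta)=0$ if and only if $z=z(\theta,x)$ for some $x$. In that case,
\begin{equation}\label{maxpoint}
f_z(\theta)-f_z(\theta+\sigma)=(1-\cos\sigma)\bigl(x-D(\theta,\sigma)\bigr).
\end{equation}

\emph{The integral formula.} Suppose that $p'$ is Lipschitz continuous. Then $D$ is bounded, and we set $x_+=\sup_\sigma D$ and $x_-=\inf_\sigma D$. For almost every $\theta$, the number $x_0:=-p''=\lim_{\sigma\to0}D$ exists and lies in $[x_-,x_+]$. For the remaining $\theta$, put $x_0=x_+$.

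The map $(\theta,x)\mapsto z(\theta,x)$, with $0\le\theta<2\pi$, is locally Lipschitz with Jacobian $|x-x_0|$. It is injective on $\{x>x_+\}$, because there $\theta$ is the unique maximum point of $f_z$. Every $f_z$ has a maximum, so the image of $\{x\ge x_+\}$ is the whole plane. The image of the graph $\{x=x_+\}$ is a null set. Finally, $z(\theta+\pi,x)=z(\theta,-x)$ and $x_+(\theta+\pi)=-x_-(\theta)$. The area formula gives \eqref{cover}.

\emph{The choice of $p$.} The function
\[
\beta(\theta,q,a,a')=\int_{-\infty}^ak(xu_\theta+qu_\theta^\perp)\dd x-\int_{a'}^\infty k(xu_\theta+qu_\theta^\perp)\dd x
\]
is continuous by dominated convergence, and it is nondecreasing in $a$ and in $a'$. It changes sign under $(\theta,q,a,a')\mapsto(\theta+\pi,-q,-a',-a)$.

Fix $0<\varepsilon<1$. For an antiperiodic $p\in\mathrm C^1$, let $a_-(\theta)$ and $a_+(\theta)$ be the minimum and the maximum of $D(\theta,\sigma)$ over $\varepsilon\le|\sigma|\le\pi$. The equation
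\[
\beta\bigl(\theta,p'(\theta),\min\{a_-,\zeta\},\max\{a_+,\zeta\}\bigr)+\varepsilon\zeta=0
\]
has a unique solution $\zeta(\theta)$, since its left side increases in $\zeta$ at a rate of at least $\varepsilon$. The solution is continuous and antiperiodic, and it depends continuously on $p\in\mathrm C^1$. If $K\subset\{|z|<r_0\}$, then $|\zeta|\le r_0$.

Map $p$ to the unique antiperiodic solution of $\tilde p''=-\zeta$. This is a continuous map with relatively compact range in $\mathrm C^1$. By Schauder's theorem, it has a fixed point $p_\varepsilon$, and $|p_\varepsilon''|\le r_0$. Along a sequence $\varepsilon\to0$, we have $p_\varepsilon\to p$ in $\mathrm C^1$, where $p'$ is Lipschitz continuous.

\emph{The balance condition.} We pass to the limit as in the stability argument for viscosity solutions. Fix $\theta$, $\sigma\neq0$, and $x<x_-(\theta)$, and let $z=z(\theta,x)$. By \eqref{maxpoint}, $\theta$ is the unique minimum point of $f_z$ modulo $2\pi$. The minimum points $\theta_\varepsilon$ of the corresponding functions for $p_\varepsilon$ therefore tend to $\theta$, and $x_\varepsilon:=z\cdot u_{\theta_\varepsilon}\to x$.

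By \eqref{maxpoint}, $x_\varepsilon\le D_\varepsilon(\theta_\varepsilon,\sigma')$ for all $\sigma'\ne0$. Since $\zeta=-p_\varepsilon''$ is the limit of $D_\varepsilon$ as $\sigma'\to0$, we get $x_\varepsilon\le\min\{a_-,\zeta\}$ at $\theta_\varepsilon$. Also $D_\varepsilon(\theta_\varepsilon,\sigma)\le a_+$ for small $\varepsilon$. Hence
\[
\beta\bigl(\theta_\varepsilon,p_\varepsilon'(\theta_\varepsilon),x_\varepsilon,D_\varepsilon(\theta_\varepsilon,\sigma)\bigr)\le\varepsilon r_0 .
\]
Let $\varepsilon\to0$, and then let $x\to x_-$ and $D(\theta,\sigma)\to x_+$. This gives $\beta(\theta,q,x_-,x_+)\le0$. The same inequality at $\theta+\pi$ is the reverse inequality at $\theta$, which proves \eqref{balance}.
\end{proof}

\subsection{Needles}

We identify $\mathbb R\cup\{\infty\}$ with a circle by $x=\cot(\alpha/2)$. The trigonometric polynomials of degree at most $n$ are then the functions $p(x)/(1+x^2)^n$ with $\deg p\le2n$.

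\begin{defi}
A needle consists of real numbers $x_-\le x_0\le x_+$ and a trigonometric polynomial $\rho$ of degree at most $2L$ with $0\le\rho\le1=\rho(\infty)$. We associate with it
\[
\Gamma:=(\mathbb R\cup\{\infty\})\setminus[x_-,x_+],\qquad
g(x):=\frac{x-x_0}{(1+x^2)^2},\qquad E_0:=\{x\in\Gamma:\rho(x)<\tau\}.
\]
The length $|E|$ of a set refers to the angle $\alpha$, and its weight is $\|E\|:=\int_E|g|\dd x$. Distances in $\Gamma$ are angular distances along this arc. A finite union $E\subset E_0$ of nondegenerate intervals is called balanced if its parts in $\{x>x_0\}$ and $\{x<x_0\}$ have the same length. For such a set, let
\[
J(E):=\int_E(\rho-\tau)|g|\dd x+\kappa\int_\Gamma(1-\rho)|g|\dd x .
\]
\end{defi}

With $x_0=\cot(\alpha_0/2)$, the density of $|g|\dd x$ with respect to $\mathrm d\alpha$ is
\[
\tilde g=\tfrac14|\sin\alpha-x_0(1-\cos\alpha)|=\tfrac12\sqrt{1+x_0^2}\,\bigl|\sin\tfrac\alpha2\,\sin\tfrac{\alpha-\alpha_0}2\bigr| .
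\]
The moduli of the two sines sum to at least $(1+x_0^2)^{-1/2}$. Together with Taylor's formula at the two zeros, this gives
\begin{equation}\label{density}
c\,\delta\le\tilde g\le\delta+(1+|x_0|)\delta^2,
\end{equation}
where $\delta$ is the distance from $\alpha$ to $\{0,\alpha_0\}$ on the circle. In particular, every arc of length $r$ has weight at least $cr^2$.

\subsection{From a Needle to a Zonal Problem}\label{push}

Let $E$ be a nonempty balanced set. We merge intervals that touch and lie on the same side of $x_0$. Let the resulting $d\ge2$ intervals have the endpoints $a_j$ (nearer to $x_0$) and $a_j'$ (farther from $x_0$). Define
\[
\Theta(x):=\int_E\frac{\sgn(u-x_0)}{x-u}\dd u,\qquad
\eta(x):=e^{\Theta(x)}=\prod_{j=1}^d\frac{x-a_j}{x-a_j'} .
\]
The balance condition says precisely that $\Theta(\pm i)$ is real. It gives
\[
\eta(\pm i)=e^{-\ell},\qquad\ell=\ell(E):=\int_E\frac{|u-x_0|}{1+u^2}\dd u>0 .
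\]
Put $h(v):=e^{-\ell}(1-v)/(s-v)$ and $\Phi:=h^{-1}\circ\eta$. Then $\Phi$ is a real rational function of degree $d$ with poles at $\pm i$. The number $y=y(E):=\Phi(\infty)<s$ is determined by
\begin{equation}\label{ell}
\ell=\log\frac{1-y}{s-y}.
\end{equation}
Note that $h'>0$, and that $h$ maps $(y,s)$ onto $(1,\infty)$ and $(s,1)$ onto $(-\infty,0)$.

The complement of $E$ in the circle consists of the \emph{polar gap}, which contains $\infty$, the \emph{central gap}, which contains $[x_-,x_+]$, and $d-2$ \emph{side gaps}. As $x$ moves away from $x_0$, the function $\eta$ passes
\begin{itemize}
\item from $0$ to $-\infty$ on each interval of $E$,
\item from $+\infty$ to $0$ on each side gap,
\item from $+\infty$ to $1$ on each half of the polar gap.
\end{itemize}
Each value is taken exactly $d$ times, so counting gives the following facts.
\begin{enumerate}
\item[(i)] For $v\in(y,1)\setminus\{s\}$, the solutions of $\Phi=v$ are real and simple, lie in $\Gamma$, and satisfy $g/\Phi'<0$. Up to finitely many points, $E=\Phi^{-1}(s,1)$.
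\item[(ii)] The value $e^{-\ell}$ is taken only at $\pm i$ and in the side gaps. Thus $0\le\eta(x_0)<e^{-\ell}$, so $\Phi(x_0)\ge1$. Also, $\Phi$ has a finite minimum $y_*\le y$ on the polar gap.
\item[(iii)] For $y_*<v<y$, all solutions of $\Phi=v$ are real and lie in $\Gamma$.
\item[(iv)] The value $1$ is taken once in each side gap and twice in the polar gap. Hence $\{\eta<1\}$ meets each side gap in one interval, which is adjacent to $E$. On at least one half of the polar gap, $\eta>1$.
\end{enumerate}

\begin{lemma}\label{pushlemma}
There is a constant $m>0$ such that the weights $w:=-g/(m\Phi')$ have sum $1$ on the fibres of $\Phi$. If $U$ is a trigonometric polynomial of degree at most $n$, then
\[
\langle U\rangle(v):=\sum_{\Phi(x)=v}w(x)U(x)
\]
is a polynomial of degree at most $n$. (At $v=y$ and at critical values, such sums are defined by continuity.) For intervals $I\subset(y,1)$, we have $\int_{\Phi^{-1}(I)}U|g|\dd x=m\int_I\langle U\rangle\dd v$.
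\end{lemma}

\begin{proof}
By the residue theorem, $-\sum_{\Phi(x)=v}Ug/\Phi'$ is the sum of the residues of $Ug/(\Phi-v)$ at $\pm i$. There $Ug$ has poles of order at most $n+2$, and $(\Phi-v)^{-1}=\sum_{j\ge0}v^j\Phi^{-j-1}$. Only the terms with $j\le n$ contribute. For $U=1$, we obtain a constant $m$, which is positive by (i). The last assertion is a change of variables.
\end{proof}

Put
\[
H:=\langle\rho\rangle,\qquad D:=\Phi^{-1}(y,1),\qquad\Lambda:=\frac1m\int_{\Gamma\setminus D}(1-\rho)|g|\dd x .
\]
Then $0\le H\le1$ on $[y,1]$. Since $\tau(1-s)=\kappa$, Lemma~\ref{pushlemma} gives
\begin{equation}\label{identity}
J(E)/m=b_y(H)-\kappa y+\kappa\Lambda .
\end{equation}
By (iii) and a change of variables, $\int_{y_*}^y|1-H|\dd v\le\Lambda$. The derivative of $b_v(H)-\kappa v$ with respect to $v$ is $-\kappa(1-H(v))$. With \eqref{quad}, we conclude that
\begin{equation}\label{shift}
J(E)/m\ge\mu(v)H(v)-\kappa v+\kappa\int_{y_*}^{v}|1-H|\qquad\text{for }\max\{y_*,0\}\le v<s .
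\end{equation}
In particular, $J(E)\ge0$ if $y\le0$. The case $y>0$ occupies Section~\ref{needlesec}, and it requires some bounds on $m$.

\begin{lemma}\label{size}
We have $|x|\le3L$ on $E\cup\{x_0\}$ and
\[
m(1-y)\le4,\qquad m\int_y^sH\dd v\ge cL^{-2}.
\]
In particular, $cB^{-2}\le m\le8$ if $0\le y\le1/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{classical}(b), $\rho\ge1-L|\alpha|$. So $|x|\le3L$ on $E$, and hence also at $x_0$. By (iv), one of the half-lines $\pm x\ge6L$ lies in $\Phi^{-1}(y,s)$. On it, $\rho\ge1/2$ and $|g|\ge c|x|^{-3}$. This proves the lower bound.

Balance implies $|x_0|\int_E(1+u^2)^{-1}\dd u\le2|x_0|\int_{|x_0|}^\infty(1+u^2)^{-1}\dd u\le2$. Therefore $\|E\|\le3$. Clearly also $\|E\|\le\ell$. Thus
\[
m(1-s)=\|E\|\le\min\{\ell,3\}\le4(1-e^{-\ell})=4(1-s)/(1-y).\qedhere
\]
\end{proof}

\section{The Needle Inequality}\label{needlesec}

If $y>0$, then \eqref{identity} and \eqref{mu} give $J(E)>0$ as soon as $H(y)$ is close enough to $1$. We know that $\rho(\infty)=1$, but $H(y)$ is an average over a whole fibre. We first control this average when $E$ stays away from the large values of $\rho$.

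\subsection{Separated Sets}

\begin{lemma}\label{separated}
There is an absolute constant $c_0>0$ with the following property. Let $0<r\le\sqrt s$. Let $E$ be a nonempty balanced set with distance at least $r$ from $\{x\in\Gamma:\rho\ge1/2\}$. Suppose that $y>0$ and that $Y:=y/r^2$ satisfies
\begin{equation}\label{hyp}
Y^{1/4}\le c_0\min\{1,Br^2/s\}.
\end{equation}
Then $J(E)\ge c\kappa y_0^2/(Bs)$, where $y_0:=\min\{y,L^{-2}B^{-5}\}$.
\end{lemma}

\begin{proof}
We take $c_0$ small; the constants below do not depend on it. Then $y\le s/8$, so $cB^{-2}\le m\le8$. It suffices to show that $\mathcal J:=J(E)/(m\kappa)$ is at least $cBy_0^2/s$. Note that $By_0/s\le1$.

\medskip\noindent\textbf{Case 1: $y_*\le-y_0$.}
If $\Lambda\ge2y$, then $\mathcal J\ge y$ by \eqref{identity} and \eqref{quad}. So assume $\Lambda\le2y$. Let $M$ be the maximum of $|1-H|$ on $[-y_0,1]$. By Markov's inequality, $|1-H|\ge M/2$ on a subinterval of length $1/(16L^2)$. If $M>2$, this subinterval lies in $[-y_0,y]$. Hence $M\le2+32L^2\Lambda\le CB^2$, and $|H''|\le CL^4B^2$ on $[-y_0,1]$.

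Inequality \eqref{shift} at $v=0$ gives $\int_{-y_0}^0|1-H|\le\mathcal J$. Comparing $1-H$ with its tangent line at $0$, we obtain
\[
|1-H(y_0)|\le\varepsilon:=C\mathcal J/y_0+CL^4B^2y_0^2 .
\]
The last term is at most $CB^{-2}\cdot By_0/s$. If $\varepsilon\ge1/2$, then $\mathcal J\ge cy_0$. Otherwise, \eqref{shift} at $v=y_0$ and \eqref{mu} give $\mathcal J\ge y_0(cBy_0/s-\varepsilon)$. In both cases, $\mathcal J\ge cBy_0^2/s$.

\medskip\noindent\textbf{Case 2: $y_*>-y_0$.}
Put $\sigma=(1-s)/s$. The function $(\log h)'=(1-s)/((1-v)(s-v))$ is at least $\sigma$ on $[0,s)$. Its modulus is at most $C\sigma$ for complex $|v|\le s/4$. Recall that $h(y)=1$.

\emph{Step 1. The polar gap.} The point $\infty$ has distance at least $r$ from $E$, so $|x|\le2/r$ on $E\cup\{x_0\}$. We use the coordinate $X=1/(x-x_0)$ on the disc $\mathbb D=\{|X|\le r_1\}$, where $r_1=r/100$. The real points of $\mathbb D$ lie in the polar gap. On $\mathbb D$,
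\[
g\dd x=-XQ^{-2}\dd X,\qquad Q:=X^2+(1+x_0X)^2,\qquad|Q-1|\le1/20 .
\]
With $\Delta=\int_E\sgn(u-x_0)\dd u$ and $\Sigma=\int_E|u-x_0|\dd u\le16r^{-2}$, we also have
\begin{equation}\label{taylor}
\Theta=\Delta X+X^2\int_E\frac{|u-x_0|\dd u}{1-(u-x_0)X},\qquad
|\Theta-\Delta X-\Sigma X^2|\le\frac{\Sigma|X|^2}{24}.
\end{equation}
Since $y_*>-y$, we have $\Theta\ge-C\sigma y$ on the polar gap. At the point $X=-\sgn(\Delta)\min\{r_1,|\Delta|/(4\Sigma)\}$, formula \eqref{taylor} gives $\Theta\le-|\Delta X|/2$. Therefore
\begin{equation}\label{delta}
|\Delta|\le C\sigma y/r+C\sqrt{\sigma y\Sigma}.
\end{equation}

On a real radius of $\mathbb D$ with $\Delta X\ge0$, it follows that $0<\Theta\le C(\sigma y+\Sigma r^2)$ for $X\ne0$. There $y<\Phi\le y+\Theta/\sigma$. This radius has weight at least $cr^2$, so Lemma~\ref{pushlemma} yields $r^2\le Cm(y+\Sigma r^2/\sigma)$. Since $my\le8c_0^4r^2$, we obtain
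\begin{equation}\label{sigma}
\sigma/\Sigma\le Cm\le C .
\end{equation}
Now \eqref{delta} gives $|\Delta|/\Sigma\le C\sqrt{my}\le r_1/10$. By \eqref{taylor}, $|\Theta|\le1/100$ on $\mathbb D$, and $|\eta-1|\ge\Sigma r_1^2/4$ on $\partial\mathbb D$. By Rouch\'e's theorem, $\eta=1$ has exactly two solutions in $\mathbb D$. They are $X=0$ and a real number $X_1$, possibly zero, with
\begin{equation}\label{mirror}
X_1^2\le4\Delta^2/\Sigma^2\le Cmy .
\end{equation}

\emph{Step 2. The side gaps.} Let $c_1$ be a small absolute constant. For complex $v$ with $|v-y|\le c_1r^2$, estimate \eqref{sigma} gives $|h(v)-1|\le\Sigma r_1^2/8$. So $\Phi=v$ has two solutions in $\mathbb D$. The sum of their weights is
\[
1-\varpi(v):=-\frac{h'(v)}{2\pi i\,m}\oint_{\partial\mathbb D}\frac{g\dd x}{\eta-h(v)} .
\]
This function is holomorphic, and its modulus is at most $C\sigma/(m\Sigma)\le C$. For real $v$, the other $d-2$ solutions lie one in each side gap. They have positive weights with sum $\varpi(v)$.

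Thus $\varpi\ge0$ and $|\varpi''|\le Cr^{-4}$ for real $v$ with $|v-y|\le c_1r^2/2$. With $\varpi_0:=\varpi(y)$, Taylor's formula gives $|\varpi'(y)|\le Cr^{-2}\varpi_0^{1/2}$. Hence $\varpi\ge\varpi_0/2$ for $|v-y|\le cr^2\varpi_0^{1/2}$.

Let $T\subset\Gamma\setminus D$ be the part of the side gaps where $\eta<1$. We have shown that
\[
\|T\|\ge m\int_{y-c_1r^2}^y\varpi\dd v\ge cmr^2\varpi_0^{3/2}.
\]
By (iv), each interval of $T$ is adjacent to $E$. If all of them are shorter than $r$, then $1-\rho\ge1/2$ on $T$. Otherwise, $1-\rho\ge1/2$ on an arc of length $r$ in $T$, and this arc has weight at least $cr^2$. In both cases,
\begin{equation}\label{left}
\Lambda\ge cr^2\varpi_0^{3/2}.
\end{equation}

\emph{Step 3. Two components of $F$.} Write $\rho=|F|^2$ as in Lemma~\ref{classical}(a). Let
\[
U:=\frac{1+x^2}{x-x_0}=\frac QX,\qquad P:=\langle F\rangle,\qquad G:=\langle UF\rangle .
\]
We have $Ug=1/(1+x^2)$ and $U^2g=1/(x-x_0)$. The residue computation of Lemma~\ref{pushlemma} shows that $\langle U\rangle=0$ and that $G$ is a polynomial of degree at most $L-1$. For $U^2$, the contributing residues are at $x_0$ and $\infty$, and they give
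\[
m\langle U^2\rangle=\frac1{v-y}+\frac1{\Phi(x_0)-v}=\frac1{(v-y)\,l(v)},\qquad l(v):=\frac{\Phi(x_0)-v}{\Phi(x_0)-y}.
\]
By (ii), $l\ge0$ on $[y,1]$. Bessel's inequality on each fibre gives
\[
H\ge|P|^2+m(v-y)\,l\,|G|^2\qquad\text{on }[y,1].
\]
Both sides are polynomials of degree at most $2L$, so \eqref{quad} shows that $b_y$ preserves this inequality. By \eqref{sign}, $b_y((v-y)l|G|^2)\ge\gamma\, b_y((1-v)l|G|^2)$. We apply \eqref{quad} again and use $\gamma(1-y)\ge s/2$. This yields
\begin{equation}\label{hardy}
b_y(H)\ge\mu(y)\Bigl(|P(y)|^2+\frac{ms}2|G(y)|^2\Bigr).
\end{equation}

\emph{Step 4. The value at infinity.} Let $\sum'$ denote the sum over the solutions of $\Phi=y$ in the side gaps. Apply the residue theorem to $\mathrm dx/((x-x_0)(\eta-1))$ on the complement of $\mathbb D$. The residue at $x_0$ is negative by (ii), so
\[
{\sum}'wU^2=-\frac{h'(y)}m{\sum}'\frac1{(x-x_0)\eta'(x)}\le\frac{h'(y)}m\max_{\partial\mathbb D}\frac1{|\eta-1|}\le\frac C{r^2}.
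\]

Put $\tilde F=F-F(\infty)$. Then $|\tilde F|\le2$ on the circle, $P-F(\infty)=\langle\tilde F\rangle$, and $G=\langle U\tilde F\rangle$. Let $v\downarrow y$. If $X_1=0$, then $\tilde F$ tends to zero at both solutions in $\mathbb D$, so $|P(y)-F(\infty)|\le2\varpi_0$. If $X_1\ne0$, the weight of the solution near $X=0$ tends to zero, while $U\tilde F$ stays bounded there. Eliminating the contribution of $X_1$, we get
\[
P(y)-F(\infty)-\frac{G(y)}{U(X_1)}={\sum}'w\tilde F\Bigl(1-\frac U{U(X_1)}\Bigr).
\]
Here $1/|U(X_1)|\le2|X_1|$ and $|F(\infty)|=1$. In both cases, \eqref{mirror} and the Cauchy--Schwarz inequality give
\[
1-\varepsilon\le|P(y)|+C\sqrt{my}\,|G(y)|,\qquad\varepsilon:=C\bigl(\varpi_0+\sqrt{Y\varpi_0}\bigr).
\]

By the Cauchy--Schwarz inequality once more, the bracket in \eqref{hardy} is at least $(1-2\varepsilon)/(1+Cy/s)$. As $B$ is large, the exponential in \eqref{mu} absorbs the denominator. We obtain
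\[
b_y(H)\ge\kappa y(1+\delta)(1-2\varepsilon),\qquad\delta:=\min\{1,cBy/s\}.
\]
Hence $\mathcal J\ge\delta y-4\varepsilon y+\Lambda$ by \eqref{identity}. Young's inequality and \eqref{left} give
\[
4\varepsilon y=Cr^2\bigl(Y\varpi_0+Y^{3/2}\varpi_0^{1/2}\bigr)\le\Lambda+Cr^2Y^{9/4}.
\]
So $\mathcal J\ge y(\delta-CY^{5/4})$. Finally, $\delta\ge cY\min\{1,Br^2/s\}$. For small $c_0$, hypothesis \eqref{hyp} gives $\mathcal J\ge\delta y/2\ge cBy_0^2/s$.
\end{proof}

\subsection{General Sublevel Sets}

\begin{theorem}\label{needle}
If $E_0$ is balanced, then $J(E_0)\ge0$. Equality implies that either $\rho\equiv1$, or
\begin{equation}\label{equal}
\rho(x)=\psi\Bigl(\frac a{1+x^2}\Bigr)^2,\qquad x_\pm=\pm\sqrt{a-1}
\end{equation}
for some $a\ge1$. In the second case, $\|\Gamma\|=1/a$, and $E_0=\{s<a/(1+x^2)<1\}$ up to finitely many points.
\end{theorem}

\begin{proof}
If $E_0$ is empty, the claim is immediate. Otherwise, we apply Section~\ref{push} to $E_0$.

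\emph{The case $y\le0$.} By \eqref{identity},
\[
J(E_0)/m=b_0(H)+\kappa\int_y^0(1-H)\dd v+\kappa\Lambda ,
\]
and all three terms are nonnegative. Suppose that they vanish. Since $\rho<1$ almost everywhere, we have $y=0$, and $\Gamma\setminus D$ is a null set. By (iv), there are no side gaps. Moreover, $\eta\ge1$ on the polar gap, and the endpoints $a_j$ are $x_\pm$.

So $\Phi$ has degree $2$, poles at $\pm i$, and a double zero at $\infty$. Thus $\Phi=a/(1+x^2)$ with $\Phi(x_\pm)=1$. By \eqref{quad}, $H$ vanishes at the zeros of $\psi$, so $\rho$ has double zeros at their $2L$ preimages. Together with $\rho(\infty)=1$, this proves \eqref{equal}. Direct integration gives $\|\Gamma\|=1/a$.

\emph{The case $y>0$.} We assume $J(E_0)\le0$ and derive a contradiction. By \eqref{identity} and \eqref{quad}, $\Lambda\le y$. By \eqref{shift} and \eqref{mu}, $H\le e^{-cBy/s}$ on $[y,s)$. Lemma~\ref{size} gives $m(s-y)\le4s$, and then $cL^{-2}\le4se^{-cBy/s}$. Hence
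\begin{equation}\label{apriori}
y\le CsB^{-1}\log B,\qquad m\le8 .
\end{equation}

If $y\le L^{-2}B^{-5}$, take $r=1/(4L)$. By Lemma~\ref{classical}(b), $E_0$ has distance at least $r$ from $\{\rho\ge1/2\}$. Also $Y^{1/4}\le2B^{-5/4}$ and $Br^2/s=1/(16B)$. Lemma~\ref{separated} gives $J(E_0)>0$, a contradiction.

Now let $y>L^{-2}B^{-5}$, and take $r=B^{3/4}/L$, so that $r^2=s/\sqrt B$. Let $Z$ be the set of points of $E_0$ at distance less than $r$ from $\{x\in\Gamma:\rho\ge1/2\}$. We show that $Z$ is negligible.

Choose a maximal $r$-separated set of points of $\Gamma$ at which $\rho=1/2$. The arcs of radius $2r$ around these points cover $Z$. From each chosen point, follow $\Gamma$ towards $\infty$ for a length $1/(4L)$. These short arcs are disjoint, and $1/4\le\rho\le3/4$ on them. Their total weight is therefore at most
\[
4\int_{\Gamma\setminus E_0}\min\{\rho,1-\rho\}|g|\dd x\le4m(s-y+\Lambda)\le32B^2L^{-2}.
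\]
By \eqref{density}, there are at most $CB^2$ chosen points, and each lies within $CB^2/L$ of $\{0,\alpha_0\}$. Since $|x_0|\le3L$, it also follows that $\tilde g\le CB^4/L$ on $Z$. Lemmas~\ref{classical}(c) and~\ref{tausmall}, together with $L\ge B$, now give
\[
L|Z|+L^2\|Z\|\le(1-s)\varepsilon,\qquad\varepsilon:=CB^7e^{-cB^{1/4}}.
\]

Remove $Z$ from $E_0$. Then restore the balance by moving $x_+$ or $x_-$ away from $x_0$. This removes a further part $Z'$ of $E_0\setminus Z$ with $|Z'|\le|Z|$, and so $\|Z'\|\le CL|Z|$. Let $E$ be the remaining set, and let $\tilde J$ be the functional of the shortened needle. Since $\rho-\tau+\kappa(1-\rho)\ge\kappa-\tau=-\tau s$, we have
\begin{equation}\label{loss}
J(E_0)\ge\tilde J(E)-\tau\|Z\|-\tau s\|Z'\|\ge\tilde J(E)-C\kappa B^2L^{-2}\varepsilon .
\end{equation}

Next, $0\le\ell(E_0)-\ell(E)\le CL|Z|\le C(1-s)\varepsilon$. The right side of \eqref{ell} is positive and has derivative at least $(1-s)/s$ for $y\ge0$. As $Cs\varepsilon\le y/2$ for large $B$, the set $E$ is nonempty and $y/2\le y(E)\le y$.

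By \eqref{apriori}, $y(E)/r^2\le CB^{-1/2}\log B$, while $Br^2/s=\sqrt B$. Thus Lemma~\ref{separated} applies to $E$ and gives $\tilde J(E)\ge c\kappa L^{-2}B^{-13}$. For large $B$, \eqref{loss} then gives $J(E_0)>0$, again a contradiction.
\end{proof}

\section{Optimal Regions for Scalar, Vector, and Tensor Fields}

\subsection{Energy Densities}

\begin{proof}[Proof of Theorem~\ref{main}]
We scale and rotate so that $\rho$ attains its maximum, equal to $1$, at the North pole. Let $W(\rho)=\kappa(1-\rho)-\max\{\tau-\rho,0\}$. Since $\tau(1-s)=\kappa$,
\begin{equation}\label{bathtub}
\int_{\Omega\setminus R}\rho\dd\omega-\kappa\int_\Omega\rho\dd\omega
=\int_{\Omega\setminus R}(\rho-\tau)\dd\omega+\kappa\int_\Omega(1-\rho)\dd\omega\ge\int_\Omega W(\rho)\dd\omega .
\end{equation}

Use the stereographic coordinate $z$ with $v=1/(1+|z|^2)$, so that $\mathrm d\omega=4(1+|z|^2)^{-2}\dd z$. The set $K=\{\rho<\tau\}$ is bounded and open. On every line, $\rho$ is rational with limit $1$, so it takes the value $\tau$ only finitely often. Thus Lemma~\ref{decomp} applies.

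On the line with parameter $\theta$, rescale $x$, $x_0$, and $x_\pm$ so that $1+|z|^2=(1+q^2)(1+x^2)$. The Cartesian coordinates of $\Omega$ become trigonometric polynomials of degree at most $1$ in $\alpha$. We obtain a needle, and \eqref{balance} says that its set $E_0$ is balanced. By \eqref{cover},
\begin{equation}\label{final}
\int_\Omega W(\rho)\dd\omega=4\int_0^\pi\frac{J_\theta(E_0)}{1+q^2}\dd\theta,\qquad
\pi=\int_0^\pi\frac{\|\Gamma_\theta\|}{1+q^2}\dd\theta .
\end{equation}
Theorem~\ref{needle} now proves \eqref{mainineq}.

The cap $R_s$ and $\rho=\psi(v)^2$ give equality by the definition of $\kappa$. Conversely, suppose that equality holds. Then almost every needle is of one of the two kinds in Theorem~\ref{needle}. The limit of $|z|^2(1-\rho)$ along the line with parameter $\theta$ is determined by the Hessian of $\rho$ at the North pole, so it is continuous in $\theta$. It is zero for the first kind and at least $2|\psi'(0)|>0$ for the second. Hence almost all needles are of the same kind.

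The first kind would give $\rho\equiv1$, for which \eqref{mainineq} is strict because $\kappa<1-s$. For the second kind, $\|\Gamma_\theta\|=1/a\le1$, and \eqref{final} forces $a=1$ and $q=0$ almost everywhere. So $\rho=\psi(v)^2$, and $K=\{v>s\}$ up to a null set. Equality in \eqref{bathtub} then gives $R=R_s$ up to a null set.
\end{proof}

\subsection{Fields of Arbitrary Rank}

In the local frame used in \cite[Section 4]{MPS}, a tensor field of rank $k$ and bandlimit $L$ has $3^k$ pointwise orthogonal components. They are arbitrary bandlimited functions with spin weights between $-k$ and $k$. The purely radial component has spin weight $0$.

\begin{fol}\label{tensor}
Let $S\ge S_0$, and let $R$ have area $4\pi s$. For scalar fields, vector fields, and tensor fields of any rank, the largest Slepian eigenvalue of $R$ is at most $\lambda_L^0(R_s)=1-\kappa$. Equality holds if and only if $R$ is a spherical cap, up to a null set.
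\end{fol}

\begin{proof}
The squared norm of a nonzero field is an energy density, so Theorem~\ref{main} applies. On $R_s$, the purely radial field with component $\psi(v)$ attains the bound.
\end{proof}

\subsection{A Single Spin Weight}

Tangential vector fields involve only the spin weights $\pm1$, and polarization fields only $\pm2$. For such fields, the constant $\kappa$ is still asymptotically sharp.

\begin{theorem}\label{spin}
For every $N\in\mathbb Z$, there is a constant $C_N$ such that, for $S\ge C_N$,
\[
\kappa\ \le\ \inf_{\omega(R)=4\pi s}\bigl(1-\lambda_L^N(R)\bigr)\ \le\ 1-\lambda_L^N(R_s)\ \le\ \bigl(1+C_NS^{-1/2}\bigr)\kappa .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, only the last inequality needs a proof, and we may assume $n:=|N|\ge1$. The function ${}_NY_{k,-N}$ is a multiple of $e^{-iN\varphi}(1-v)^nP^{(0,2n)}_{k-n}(1-2v)$, where $P^{(0,2n)}_{k-n}$ is a Jacobi polynomial. So $e^{-iN\varphi}p(v)$ is admissible whenever $\deg p\le L$ and $(1-v)^n$ divides $p$. We construct such a $p$ close to $\psi$ in the norm $\|\cdot\|_2$ of $\mathrm L^2(s,1)$.

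Expand $\psi=\sum_{k=0}^La_ke_k$ in the orthonormal Legendre basis
\[
e_k=\sqrt{\frac{2k+1}{1-s}}\,P_k(\zeta),\qquad\zeta=\frac{1+s-2v}{1-s}.
\]
By \eqref{quad}, $b_0(\psi e_k)=0$, that is, $(1-\kappa)a_k=\kappa\int_0^s\psi e_k\dd v$. The integrand is positive and decreasing. So $a_k>0$, and at least half of the integral comes from $[0,s/2]$, where $\zeta\ge1+s$.

For $\zeta\ge1$, Laplace's integral represents $P_k(\zeta)$ as the $k$-th moment of a positive random variable. Hence $P_{k+M}\ge P_kP_M$. For $M=\lceil3/\sqrt s\,\rceil$ and $\zeta\ge1+s$, we have $P_M\ge1+M^2s/2\ge4$. Therefore $a_{k+M}\ge2a_k$ for $k+M\le L$, and
\[
\sum_ka_k\le2\sum_{k>L-M}a_k\le2\sqrt M\,\|\psi\|_2 .
\]

Let $V$ be the orthogonal complement of the multiples of $(1-v)^n$ among the polynomials of degree at most $L$. The number $(-1)^kP_k^{(j)}(-1)$ is a polynomial of degree $2j$ in $k$. So the elements of $V$ have coefficients $(-1)^k\sqrt{2k+1}\,Q(k)$ with $\deg Q\le2n-2$. For $L\ge C_N$, the equivalence of norms on polynomials of bounded degree gives
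\[
\max_{0\le k\le L}Q(k)^2\le C_NL^{-1}\sum_{L/2\le k\le L}Q(k)^2 .
\]
Thus the coefficients of a unit vector in $V$ have modulus at most $C_NL^{-1/2}$. Consequently, the projection $q$ of $\psi$ onto $V$ satisfies
\[
\varepsilon:=\|q\|_2^2/\|\psi\|_2^2\le C_NM/L\le C_N/B .
\]

Take $p=\psi-q$. Then $\|p\|_2^2=(1-\varepsilon)\|\psi\|_2^2$, and \eqref{quad} gives $b_0(p^2)=b_0(q^2)\le\varepsilon\|\psi\|_2^2$. Hence $\kappa\int_0^1p^2\ge(1-2\varepsilon)\|\psi\|_2^2$. It follows that $1-\lambda_L^N(R_s)\le\kappa(1-\varepsilon)/(1-2\varepsilon)$.
\end{proof}

\section{Conclusions}

\subsection{Summary}

Once the Shannon number exceeds an absolute constant, the spherical cap is the unique region of its area with the largest possible Slepian eigenvalue, for every tensor rank. The sharp constant in the uncertainty principle for arbitrary measurable regions is therefore the one obtained from the tridiagonal matrices of \cite{GLP,MPS,SDW}. For a single spin weight, caps minimize the energy outside the region up to a relative error of order $S^{-1/2}$.

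\subsection{Outlook}

We expect Theorem~\ref{main} to hold for all $L\ge1$ and all areas. Lemma~\ref{decomp}, the rational map $\Phi$, and the case $y\le0$ do not need a large Shannon number. The missing step is the case $y>0$ of Theorem~\ref{needle} for bounded $B$.

It also remains open whether caps are exactly optimal for a single spin weight with $0<|N|<L$. A proof would presumably have to use the zeros that every such function must have, which our argument ignores.

\end{document}
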